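\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}

\title{A Hopf formula for random matroid intersection and matroid parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximum weight of a common independent set of two arbitrary matroids whose ground sets are identified by a uniformly random bijection, for i.i.d.\ weights of any bounded law. To leading order, it is given by a Hopf formula in which each matroid enters only through the expected rank of a random subset. The same formula gives the optimum of the weighted matroid parity problem for a uniformly random pairing of an arbitrary matroid. No representability or local structure is assumed, and the error bounds are uniform over all matroids. For uniform weights the formula reduces to an area law. We also show that the Karp--Sipser constant of sparse random graphs is extremal among matroids.
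\end{abstract}
\maketitle

\section{Introduction}

Matroid intersection and matroid parity are the two classical common generalizations of matchings and spanning trees. We compute their optimal values when the matroids are arbitrary and only the way in which their elements are joined is random.

Let $M$ and $N$ be matroids on $[n]$, and let $\rho$ be a probability measure on $[0,1]$. In the first problem, $\pi$ is a uniform permutation of $[n]$, the weights $(W_a)_{a\in[n]}$ are i.i.d.\ with law $\rho$ and independent of $\pi$, and
\begin{equation}\label{eq:int}
\Int=\max\Big\{\sum_{a\in I}W_a:\ I\text{ is independent in }M,\ \pi(I)\text{ is independent in }N\Big\}.
\end{equation}
In the second, $n$ is even, $[n]$ is partitioned uniformly at random into pairs, the pairs $e$ receive i.i.d.\ weights $W_e$ with law $\rho$, and
\begin{equation}\label{eq:par}
\Par=\max\Big\{\sum_{e\in J}W_e:\ J\text{ is a set of pairs whose union is independent in }M\Big\}.
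\end{equation}
We want to find both quantities up to $o(n)$.

\smallskip

Several well-studied models are of this form. For partition matroids, \eqref{eq:int} and \eqref{eq:par} are maximum weight matchings in the bipartite and the ordinary configuration model. The unweighted problem was solved for sparse Erd\H{o}s--R\'enyi graphs by Karp and Sipser \cite{KS}, for general degrees in \cite{BLS}, and for $b$-matchings in \cite{Sa}. The rank of sparse random matrices obeys the same formula \cite{CEGHR}. Exponential weights were treated in \cite{GNS} and atomless weights in \cite{ELMP}. The limit of large degrees is the random assignment problem \cite{MP,Al,Wa12}. All of these works exploit a tree-like neighbourhood or the removal of a vertex. Neither is available for, say, the graphic matroid of a lattice, a rigidity matroid, or the matroid of a dense linear code.

The closest result for general matroids that we know is due to Hessler and W\"astlund \cite{HW}. They place (poly)matroids on the two vertex classes of a complete bipartite graph with independent exponential costs, and express the expected optimum through a two-dimensional urn process. Their argument relies on the memoryless property. To our knowledge, the value of \eqref{eq:int} has remained open for general matroids, even without weights. The problem \eqref{eq:par} has a further difficulty. Matroid parity is tractable for linear matroids \cite{Lo,IK}, but in general it requires superpolynomially many oracle calls \cite{JK,Lo}. Its natural linear relaxations have unbounded gaps, and the approximation scheme of \cite{LSV} is for the unweighted problem.

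\smallskip

Theorems~\ref{th:int} and~\ref{th:par} solve both problems. For \eqref{eq:int}, we enrich the model with external fields and show that its value satisfies an approximate Hamilton--Jacobi equation. This technique comes from statistical inference, where it is due to Mourrat \cite{Mo}; see \cite{CX} for nonconvex nonlinearities and the Hopf formula. We integrate the equation by the adaptive interpolation of \cite{BM}, with two choices of path modelled on \cite{BKMMZ}. The Nishimori identity and the Jacobian bound used there are replaced by one monotonicity property of prices. For the assignment problem this property goes back to Shapley \cite{Sh}, and its lattice proof follows Topkis \cite{To}.

Two more arguments are needed for \eqref{eq:par}. First, the loss in rounding a vertex of the linear relaxation is controlled by a set of cycles, and a random pairing produces few such cycles at all vertices simultaneously. The half-integrality used here is of the kind found in \cite{VV}. Second, a counting identity for the transcripts of a subgradient method compares the relaxation with \eqref{eq:int} for $N=M$. It rests on the rectangle property of communication protocols \cite{Yao}.

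\smallskip

Section~\ref{s:main} contains the statements and some special cases. The approximate equation is derived in Section~\ref{s:HJ} and used in Section~\ref{s:int} to prove Theorem~\ref{th:int}. Section~\ref{s:LP} studies the linear relaxation, and Section~\ref{s:par} proves Theorem~\ref{th:par}. The computations for the special cases are in Appendix~\ref{s:app}.

\section{Setting and main results}\label{s:main}

\subsection{Setting}

Let $r_M$ be the rank function of $M$, and let $R_x\subset[n]$ contain each element independently with probability $x$. The \emph{rank curves} of $M$ and $N$ are the polynomials
\[
f(x)=\frac1n\E\, r_M(R_x),\qquad g(x)=\frac1n\E\, r_N(R_x),\qquad x\in[0,1].
\]
The derivative $f'(x)$ is the probability that a uniform element $a$ is not spanned by $R_x\setminus\{a\}$. Thus $f$ is concave and $0\le f'\le1$. For $u\in[0,1]$, set $f^*(u)=\max_{x\in[0,1]}\{f(x)-ux\}$. Then
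\begin{equation}\label{eq:fenchel}
f(x)\le f^*(u)+ux,\qquad\text{with equality if }u=f'(x).
\end{equation}
When $0<x<1$, there is no other case of equality. The same holds for $g$.

Let $\cU$ be the set of nondecreasing functions from $[0,1]$ to $[0,1]$. Integrals without limits are over $[0,1]$, and $\la u,v\ra=\int uv$. With $W\sim\rho$, define
\[
Ku(s)=\E\big[u(W-s)\mathbf 1_{\{W>s\}}\big],\qquad\text{so that}\qquad \la u,Kv\ra=\E\int_0^Wu(s)v(W-s)\d s .
\]
The operator $K$ is symmetric and order-preserving. For $u\in\cU$, the function $Ku$ is nonincreasing with values in $[0,1]$. Set
\begin{equation}\label{eq:P}
\cP(f,g,\rho)=\inf_{u,v\in\cU}\Big\{\int f^*(u)+\int g^*(v)+\la u,Kv\ra\Big\}.
\end{equation}
Since $f'(Kv)\in\cU$, minimizing over $u$ with \eqref{eq:fenchel} gives
\begin{equation}\label{eq:P2}
\cP(f,g,\rho)=\inf_{v\in\cU}\Big\{\int f(Kv)+\int g^*(v)\Big\}.
\end{equation}

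We use the following classical facts, for which see \cite[Chapters 40 and 41]{Sch}. The convex hull of the indicators of independent sets is
\[
\Pi_M=\{x\in\R^n_+:\ x(A)\le r_M(A)\text{ for all }A\subset[n]\},
\]
where $x(A)=\sum_{a\in A}x_a$. By the greedy algorithm,
\begin{equation}\label{eq:greedy}
\Phi_M(p):=\max_{x\in\Pi_M}p\cdot x=\int_0^\infty r_M(\{a:p_a>s\})\d s,\qquad p\in\R^n .
\end{equation}
For two matroids $M_1,M_2$ on one ground set with weights $w$, the theorems of Edmonds \cite{Ed} and Frank \cite{Fr} state that the maximum weight of a common independent set equals
\begin{equation}\label{eq:split}
\max_{x\in\Pi_{M_1}\cap\Pi_{M_2}}w\cdot x=\min_p\big\{\Phi_{M_1}(p)+\Phi_{M_2}(w-p)\big\}.
\end{equation}
The letter $C$ denotes absolute constants, which may change from line to line.

\subsection{Main results}

\begin{Th}\label{th:int}
For every $n$, all matroids $M,N$ on $[n]$ and every $\rho$,
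\[
\big|\E\,\Int-n\,\cP(f,g,\rho)\big|\le Cn^{9/10}.
\]
Moreover, $\P(|\Int-\E\,\Int|\ge z)\le2e^{-z^2/(Cn)}$ for all $z\ge0$.
\end{Th}

\begin{Th}\label{th:par}
For every even $n$, every matroid $M$ on $[n]$ and every $\rho$, with probability at least $1-Ce^{-\sqrt n}$,
\[
\Big|\Par-\frac n2\,\cP(f,f,\rho)\Big|\le\frac{Cn}{\sqrt{\log n}}.
\]
\end{Th}

We do not claim that these rates are optimal. In the proofs we may assume that $n$ is large.

\begin{Rem}[Unweighted problems]
If $\rho$ is the Bernoulli law with mean $q$, then $\la u,Kv\ra=q\int u(s)v(1-s)\d s$. The minimization in \eqref{eq:P} can then be done pointwise, and
\begin{equation}\label{eq:bern}
\cP(f,g,\rho)=\min_{u,v\in[0,1]}\big\{f^*(u)+g^*(v)+quv\big\}.
\end{equation}
The case $q=1$ gives the maximum cardinality in both problems.
\end{Rem}

\begin{Rem}[Hopf formula]\label{r:hopf}
The expression \eqref{eq:P} is the Hopf formula, evaluated at $t=1$ and $h=(h_1,h_2)=0$, for the equation
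\[
\partial_tF=\la\nabla_{h_1}F,K\nabla_{h_2}F\ra,\qquad F(0,h)=\int f(h_1)+\int g(h_2).
\]
The nonlinearity is neither convex nor concave, but the initial condition is concave. The proofs need no notion of solution for this equation.
\end{Rem}

\subsection{Special cases}

Let $M$ be the partition matroid whose independent sets meet each of some classes of sizes $d_1,d_2,\dots$ at most once. Then $nf(x)=\sum_i(1-(1-x)^{d_i})$. Theorem~\ref{th:par} gives the maximum weight of a matching in the configuration model, for all degree sequences and all $\rho$, with or without atoms.

If $M$ is the graphic matroid of a graph, then $nf(x)$ is the number of vertices minus the expected number of clusters of bond percolation. Colour the edges at random with colour classes of size $d$. Theorem~\ref{th:int} with $g(y)=(1-(1-y)^d)/d$ gives the heaviest forest with no repeated colour, in any graph. Theorem~\ref{th:par} gives the heaviest forest made of whole pairs when the edges are paired at random.

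For uniform weights the variational problem can be solved. The result is an area law, of the type known for exponential costs on complete graphs \cite{HW,Wa10}.

\begin{Cor}\label{c:area}
Let $\rho$ be uniform on $[0,1]$, and let $\mathcal A(c)$ be the area of the region $\{(x,y)\in[0,1]^2:f(x)+g(y)<c\}$. Then Theorems~\ref{th:int} and~\ref{th:par} hold with
\[
\cP(f,g,\rho)=\max_{0\le c\le f(1)\wedge g(1)}\{c-\mathcal A(c)\}.
\]
\end{Cor}

\begin{Cor}\label{c:KS}
Let $d\ge2$. Suppose that, in each of $M$ and $N$, the ground set is a union of $d$ independent sets. Let $\rho$ be the Bernoulli law with mean $1/d$, and let $\gamma$ solve $\gamma=e^{-\gamma}$. Then
\[
d\,\cP(f,g,\rho)\ge2-2\gamma-\gamma^2=0.5440\ldots
\]
\end{Cor}

In other words, if each element or pair survives with probability $1/d$, then at least this fraction of the survivors can be used, up to $o(n)$. The constant is the one found in \cite{KS} for the random graph of average degree one. Partition matroids with classes of size $d$ approach it as $d\to\infty$.

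\section{The approximate Hamilton--Jacobi equation}\label{s:HJ}

Take a left copy of $[n]$ carrying $M$ and a right copy carrying $N$. A \emph{configuration} $\omega$ consists of
\begin{itemize}
\item disjoint \emph{bonds}, each joining a left element to a right element and having a weight in $[0,1]$;
\item a \emph{field} $\alpha_a\in[0,1]$ on each remaining left element $a$, and a field $\beta_b\in[0,1]$ on each remaining right element $b$.
\end{itemize}
A selection of bonds and of remaining elements is feasible if the left elements that it uses are independent in $M$ and the right ones are independent in $N$. Its value is the sum of the selected weights and fields. Let $V(\omega)$ be the largest value of a feasible selection.

An element is \emph{vacant} if it is in no bond and has zero field. The \emph{price} $P_a\in[0,\infty]$ of a vacant left element $a$ is the decrease in the optimal value when $a$ is required to be selected. Define the price $Q_b$ of a vacant right element in the same way. Putting a field $x$ on $a$ increases $V$ by $(x-P_a)_+$.

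Let $(a_i)_{i\le n}$ and $(b_i)_{i\le n}$ be independent uniform orderings of the two copies. In a \emph{product configuration}, $a_i$ and $b_i$ are joined by a bond with weight of law $\rho$ for each $i$ in a deterministic set of positions. At the other positions, $a_i$ and $b_i$ carry fields with prescribed laws. All weights and fields are independent of each other and of the orderings. A position is vacant on the left, or on the right, if the law prescribed there is the point mass at $0$. The elements at vacant positions on one side are exchangeable given everything else, so it never matters for an expectation which of them we use.

Removing one bond or one field lowers $V$ by at most $1$. Hence a transposition in an ordering, or a change of one weight or field, changes $V$ by at most $2$. Exposing the variables one at a time, Azuma's inequality gives
\begin{equation}\label{eq:conc}
\P\big(|V-\E V|\ge z\big)\le2e^{-z^2/(Cn)}
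\end{equation}
for every product configuration. This contains the second assertion of Theorem~\ref{th:int}.

Now let $k\ge1$, and let $\omega$ be a product configuration with at least $k+1$ vacant positions on the left and at least one on the right. Let $a$ and $b$ be elements at such positions. For $s\in[0,1]$, set
\[
u(s)=\P(P_a\le s),\qquad \tilde u(s)=\P(Q_b\le s).
\]
Define $u^-$ as $u$, after putting a unit field on one vacant right position. Define $u^+$ as $u$, after putting unit fields on $k$ vacant left positions other than that of $a$. Lemma~\ref{l:mono} below shows that $u^+\le u\le u^-$. We write
\[
\delta^-=\int(u^--u),\qquad\delta^+=\int(u-u^+).
\]

\begin{Prop}\label{p:HJ}
Let $G_{\rm bond}$ be the expected increase in $V$ when $a$ and $b$ are joined by a bond with an independent weight of law $\rho$. Let $G_{\rm field}$ be the expected increase when they instead receive independent fields $X$ and $Y$, where $\P(X>s)=h_1(s)$ and $\P(Y>s)=h_2(s)$ for almost every $s\in[0,1]$. Then
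\begin{align}
\big|G_{\rm field}-\la u,h_1\ra-\la\tilde u,h_2\ra\big|&\le\delta^-,\label{eq:field}\\
\big|G_{\rm bond}-\la u,K\tilde u\ra\big|&\le\delta^-+C\big(\delta^++\sqrt n/k\big)^{1/2}.\label{eq:bond}
\end{align}
\end{Prop}

The first estimate identifies $(u,\tilde u)$ as the gradient of $\E V$ in the fields. The second is then the equation of Remark~\ref{r:hopf}, with the density of bonds as time.

\subsection{Properties of prices}

Write $\omega\preceq\omega'$ if the two configurations have the same weighted bonds, $\alpha\le\alpha'$ and $\beta\ge\beta'$.

\begin{Lemma}\label{l:mono}
With the weighted bonds fixed,
\begin{equation}\label{eq:submod}
V(\alpha\vee\alpha',\beta\wedge\beta')+V(\alpha\wedge\alpha',\beta\vee\beta')\le V(\alpha,\beta)+V(\alpha',\beta').
\end{equation}
If $\omega\preceq\omega'$ and the left element $a$ is vacant in both, then $P_a(\omega)\le P_a(\omega')$.
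\end{Lemma}

\begin{proof}
In this proof we allow arbitrary nonnegative fields. Apply \eqref{eq:split} to the ground set formed by the bonds and the remaining elements. The first matroid is $M$ with the remaining right elements added as coloops, and the second is $N$ with the remaining left elements added as coloops. The functions $\Phi_M$ and $\Phi_N$ are nondecreasing and $1$-Lipschitz in each coordinate, so it is optimal to assign each field entirely to its own side. Therefore
\[
V(\alpha,\beta)=\min_p\big\{\Phi_M(p,\alpha)+\Phi_N(w-p,\beta)\big\},
\]
where $p$ and the weights $w$ are indexed by the bonds. By \eqref{eq:greedy} and the submodularity of the rank, $\Phi_M$ and $\Phi_N$ satisfy $\Phi(z\vee z')+\Phi(z\wedge z')\le\Phi(z)+\Phi(z')$. Take minimizers $p$ and $p'$ for the two terms on the right of \eqref{eq:submod}. Using $p\vee p'$ and $p\wedge p'$ for the two terms on the left proves the inequality.

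Now apply \eqref{eq:submod} to $(\alpha+x\mathbf 1_a,\beta)$ and $(\alpha',\beta')$. This gives $(x-P_a(\omega'))_+\le(x-P_a(\omega))_+$ for all $x\ge0$, which is the second assertion.
\end{proof}

\begin{Lemma}\label{l:two}
Let $a$ and $b$ be vacant left and right elements. Let $G(x,y)$ be the increase in $V$ when they receive the fields $x,y\in[0,1]$, and set $D=G(1,1)-G(1,0)-G(0,1)$. Then
\begin{equation}\label{eq:two}
0\le G(x,y)-(x-P_a)_+-(y-Q_b)_+\le D.
\end{equation}
Joining $a$ and $b$ by a bond of weight $w\in[0,1]$ increases $V$ by an amount within $D$ of $(w-P_a-Q_b)_+$.
\end{Lemma}

\begin{proof}
The middle term of \eqref{eq:two} equals $G(x,y)-G(x,0)-G(0,y)$. It vanishes on the axes, and it is nondecreasing in each variable by \eqref{eq:submod}. This proves \eqref{eq:two}.

Let $L$ be the decrease in the optimal value when both $a$ and $b$ are required to be selected. Then $L\ge P_a\vee Q_b$, the bond increases $V$ by $(w-L)_+$, and
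\[
G(1,1)=\max\{0,\ 1-P_a,\ 1-Q_b,\ 2-L\}.
\]
If $P_a\vee Q_b\ge1$, both $(w-L)_+$ and $(w-P_a-Q_b)_+$ vanish. Otherwise $G(1,1)=2-P_a-Q_b+D$ exceeds the first three terms of the maximum. Hence it equals $2-L$, and $L=P_a+Q_b-D$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:HJ}}

We have $\E\,G(1,0)=\int u$ and $\E[G(1,1)-G(0,1)]=\int u^-$, so $\E D=\delta^-$. Also $\E(X-P_a)_+=\la u,h_1\ra$, and likewise for $Y$. Thus \eqref{eq:field} follows from \eqref{eq:two}.

To prove \eqref{eq:bond}, we show that the empirical distribution of the left prices concentrates. Let $a^1,\dots,a^k$ be the elements at $k$ vacant left positions. For $x\in[0,1]$, set
\[
S(x)=\sum_{j=1}^k(x-P_{a^j})_+,\qquad U(x)=\frac1k\E S(x)=\int_0^xu .
\]
Let $R(x)$ be the increase in $V$ when all of $a^1,\dots,a^k$ receive the field $x$. Add these fields one at a time. By Lemma~\ref{l:mono}, the price of $a^j$ when its turn comes is at least its price in $\omega$. It is at most its price when unit fields are put on $k$ other vacant left positions, including those of $a^1,\dots,a^{j-1}$. Hence
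\[
R(x)\le S(x),\qquad \E[S(x)-R(x)]\le k\int_0^x(u-u^+)\le k\delta^+ .
\]
Since $R(x)$ is the difference of the values of two product configurations, \eqref{eq:conc} gives $\E|R(x)-\E R(x)|\le C\sqrt n$. Consequently $Z=S/k-U$ satisfies
\[
\E|Z(x)|\le2\delta^++C\sqrt n/k,\qquad x\in[0,1].
\]
The function $Z$ is $1$-Lipschitz and $Z(0)=0$, so $\|Z\|_\infty^2\le2\int|Z|$. It follows that $\E\|Z\|_\infty\le C(\delta^++\sqrt n/k)^{1/2}$.

By exchangeability, $\E(W-P_a-Q_b)_+=k^{-1}\E\,S((W-Q_b)_+)$. This is within $\E\|Z\|_\infty$ of
\[
\E\,U\big((W-Q_b)_+\big)=\E\int\mathbf 1_{\{Q_b\le s<W\}}\,u(W-s)\d s=\la\tilde u,Ku\ra .
\]
Lemma~\ref{l:two} and $\E D=\delta^-$ now give \eqref{eq:bond}.\qed

\section{Convergence for matroid intersection}\label{s:int}

We first state the outcome of the interpolation and deduce Theorem~\ref{th:int} from it.

\begin{Prop}\label{p:sum}
Let $\Gamma:\cU\to\cU$ be such that $u\le u'$ implies $\Gamma(u)\ge\Gamma(u')$. There are $\ell\ge1$ and $u_1,\dots,u_\ell\in\cU$ such that, with $v_t=\Gamma(u_t)$ and with $\bar u,\bar v$ the averages of the $u_t$ and the $v_t$,
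\begin{equation}\label{eq:sum}
\bigg|\frac1n\E\,\Int-\Big(\int f(K\bar v)+\int g(K\bar u)-\frac1\ell\sum_{t=1}^\ell\la u_t,Kv_t\ra\Big)\bigg|\le Cn^{-1/10}.
\end{equation}
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{th:int}]
Fix $v\in\cU$ and take $\Gamma\equiv v$. By the symmetry of $K$ and \eqref{eq:fenchel}, the expression in parentheses in \eqref{eq:sum} is
\[
\int f(Kv)+\int\big(g(K\bar u)-vK\bar u\big)\le\int f(Kv)+\int g^*(v).
\]
In view of \eqref{eq:P2}, this proves the upper bound on $\E\,\Int$.

Next take $\Gamma(u)=g'(Ku)$, which is allowed because $g'$ is nonincreasing. By the concavity of $f$ and $g$, the expression in parentheses is at least the average over $t$ of
\[
\int f(Kv_t)+\int\big(g(Ku_t)-v_tKu_t\big)=\int f(Kv_t)+\int g^*(v_t)\ge\cP(f,g,\rho).
\]
This proves the lower bound.
\end{proof}

\subsection{Proof of Proposition~\ref{p:sum}}

Set $k=\lceil n^{7/10}\rceil$, $m=\lceil n^{9/10}\rceil$ and $\ell=n-m$.

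\smallskip

Step 1. We define an interpolation for each $\theta\in\{0,\dots,m\}$. The last $m$ positions hold a perturbation: the left positions $\ell+1,\dots,\ell+\theta$ and the right positions $\ell+\theta+1,\dots,n$ carry unit fields, and the others are vacant. For $0\le t\le\ell$, the configuration $\omega_t^\theta$ has this perturbation, bonds at the positions $t+1,\dots,\ell$, and left and right fields $X_i^\theta,Y_i^\theta$ at the positions $i\le t$. For $t\ge1$, let $\hat\omega_t^\theta$ be $\omega_{t-1}^\theta$ with the bond at position $t$ removed.

The fields are defined recursively in $t$. Let $u_t^\theta$ be the function $u$ of Section~\ref{s:HJ} for $\hat\omega_t^\theta$, and let $v_t^\theta=\Gamma(u_t^\theta)$. These functions are deterministic. Let $\xi_t,\xi_t'$ be independent and uniform on $[0,1]$, and set
\[
X_t^\theta=\int\mathbf 1_{\{Kv_t^\theta(s)>\xi_t\}}\d s,\qquad Y_t^\theta=\int\mathbf 1_{\{Ku_t^\theta(s)>\xi_t'\}}\d s .
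\]
Their tail functions equal $Kv_t^\theta$ and $Ku_t^\theta$ almost everywhere. We use the same orderings, weights and variables $\xi_t,\xi'_t$ for all $\theta$. All the configurations defined here are product configurations.

\smallskip

Step 2. We bound the errors of Proposition~\ref{p:HJ} on average over $\theta$. We claim that $\hat\omega_t^\theta\preceq\hat\omega_t^{\theta+1}$. This is clear for $t=1$. If it holds for $t$, then Lemma~\ref{l:mono} gives $u_t^\theta\ge u_t^{\theta+1}$, and so $v_t^\theta\le v_t^{\theta+1}$. Hence $X_t^\theta\le X_t^{\theta+1}$ and $Y_t^\theta\ge Y_t^{\theta+1}$, which gives the claim for $t+1$.

Let $1\le\theta\le m-k$. Adding a unit field to $\hat\omega_t^\theta$ at the right position $\ell+\theta$ gives a configuration $\succeq\hat\omega_t^{\theta-1}$. Adding unit fields at the left positions $\ell+\theta+1,\dots,\ell+\theta+k$ gives a configuration $\preceq\hat\omega_t^{\theta+k}$. By Lemma~\ref{l:mono}, the quantities $\delta^\pm$ for $\hat\omega_t^\theta$ therefore satisfy
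\[
\delta^-\le\int\big(u_t^{\theta-1}-u_t^\theta\big),\qquad\delta^+\le\int\big(u_t^\theta-u_t^{\theta+k}\big).
\]
Their sums over $\theta$ telescope, and are at most $1$ and $k$ respectively. By Jensen's inequality, for each $t$, the sum of the right-hand sides of \eqref{eq:field} and \eqref{eq:bond} has average over $\theta$ at most
\[
\frac2{m-k}+C\Big(\frac k{m-k}+\frac{\sqrt n}k\Big)^{1/2}\le Cn^{-1/10}.
\]
We fix a value of $\theta$ for which the sum of these errors over $t$ is at most $Cn^{9/10}$, and drop it from the notation.

\smallskip

Step 3. We sum the increments. The configuration $\omega_t$ is $\hat\omega_t$ with two fields added, and $\omega_{t-1}$ is $\hat\omega_t$ with a bond added. By Proposition~\ref{p:HJ}, up to the errors just estimated, $\E V(\omega_t)-\E V(\omega_{t-1})$ equals
\[
\la u_t,Kv_t\ra+\la\tilde u_t,Ku_t\ra-\la u_t,K\tilde u_t\ra=\la u_t,Kv_t\ra,
\]
where $\tilde u_t$ is the function $\tilde u$ for $\hat\omega_t$. Thus
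\begin{equation}\label{eq:tele}
\Big|\E V(\omega_\ell)-\E V(\omega_0)-\sum_{t=1}^\ell\la u_t,Kv_t\ra\Big|\le Cn^{9/10}.
\end{equation}

It remains to evaluate the endpoints. Clearly $|\E V(\omega_0)-\E\,\Int|\le m$. The configuration $\omega_\ell$ has no bonds, so $V(\omega_\ell)=\Phi_M(\alpha)+\Phi_N(\beta)$. For almost every $s\in[0,1]$, the set $\{a:\alpha_a>s\}$ is uniform given its size, and its size is a sum of independent Bernoulli variables whose mean is within $m$ of $nK\bar v(s)$. The expected rank of a uniform set of size $j$ is $1$-Lipschitz in $j$. Comparing with $R_{K\bar v(s)}$ and using \eqref{eq:greedy}, we get
\[
\Big|\E\,\Phi_M(\alpha)-n\int f(K\bar v)\Big|\le m+\sqrt n .
\]
The same bound holds for $\E\,\Phi_N(\beta)-n\int g(K\bar u)$. Inserting these in \eqref{eq:tele} and using $n-\ell=m$ gives \eqref{eq:sum}.\qed

\section{The linear relaxation of matroid parity}\label{s:LP}

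We view a pairing as an involution $\pi$ of $[n]$ without fixed points, and its weights as a vector $w\in[0,1]^n$ with $w_{\pi(a)}=w_a$. Define
\begin{equation}\label{eq:LP}
\LP=\max\big\{\tfrac12\,w\cdot x:\ x\in\Pi_M,\ x_{\pi(a)}=x_a\text{ for all }a\big\}.
\end{equation}
Then $\Par\le\LP$. For a general pairing the two can be far apart. Take linearly independent vectors $z,e_1,\dots,e_{n/2}$ and the pairs $\{e_i,e_i+z\}$ with unit weights. Any two pairs are dependent, so $\Par=1$, whereas $x\equiv\frac12$ shows that $\LP\ge n/4$.

\begin{Prop}\label{p:round}
With probability at least $1-Ce^{-n/2}$, a uniform pairing satisfies $\LP\le\Par+2n/\log n$ for all weights $w$ simultaneously.
\end{Prop}

We also need a way to approximate $\LP$ in a few rounds. Fix $T\ge1$, and let $\eta=T^{-1/2}$ and $\lambda^1=0\in\R^n$. For $t=1,\dots,T$, let $x^t$ be the indicator of an independent set of maximum weight for $p^t=\frac12w+\lambda^t$, and set
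\begin{equation}\label{eq:alg}
y^t_a=x^t_{\pi(a)},\qquad\lambda^{t+1}=\lambda^t-\eta(x^t-y^t).
\end{equation}
The output of this iteration is $\Lambda=\frac1T\sum_{t=1}^Tp^t\cdot x^t$.

\begin{Prop}\label{p:alg}
For every matroid on $n$ elements, every pairing, all weights and every choice of the maximizers, $\LP\le\Lambda\le\LP+n/\sqrt T$.
\end{Prop}

\subsection{Proof of Proposition~\ref{p:round}}

Step 1. We attach a family of blocks to each $x\in\Pi_M$. Call $A$ tight if $x(A)=r_M(A)$. By submodularity, tight sets are closed under union and intersection. Take a maximal chain $\emptyset=A_0\subsetneq\dots\subsetneq A_j$ of tight sets, and call the sets $B_i=A_i\setminus A_{i-1}$ blocks. Then $A_j$ is the largest tight set. No tight set $A$ splits a block $B_i$, since $(A\cap A_i)\cup A_{i-1}$ could otherwise be inserted into the chain. So every tight set is a union of blocks, and two elements of $A_j$ are in the same block exactly when no tight set separates them. In particular, the blocks depend only on $M$ and $x$.

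\smallskip

Step 2. We describe a vertex $x$ of the feasible set in \eqref{eq:LP}. The set $S=\{a:0<x_a<1\}$ is invariant under $\pi$. Each $x(B_i)$ is an integer, so a block that meets $S$ contains at least two elements of $S$.

Let $z$ be a $\pi$-invariant vector, supported on $S$, with $z(B_i)=0$ for all $i$. Then $x\pm\epsilon z$ is feasible for small $\epsilon$, and hence $z=0$. The $\pi$-invariant vectors supported on $S$ form a space of dimension $|S|/2$, so at least $|S|/2$ blocks meet $S$. It follows that the blocks cover $S$, and that each block meeting $S$ does so in exactly two elements $a,b$, with $x_a+x_b=1$. Taking $z=(x-\frac12)\mathbf 1_S$, we find that $x=\frac12$ on $S$.

Thus $x\in\{0,\frac12,1\}^n$, and its blocks define a second pairing $\sigma_x$ of $S$. The union of $\sigma_x$ and $\pi$ splits $S$ into alternating cycles. A pair common to both counts as a cycle.

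\smallskip

Step 3. We round an optimal vertex $x$. In each cycle, discard one pair of $\pi$. The remaining pairs of $\pi$ in that cycle form a path, and we keep the heavier of its two alternating halves. We also keep all pairs on which $x=1$. The total weight kept is at least $\LP$ minus half the number of cycles.

Let $I$ be the union of the kept pairs. It is contained in $A_j$, because $\{a\}$ is tight when $x_a=1$. Each set $I_i=I\cap B_i$ contains at most one element of $S$. Therefore
\[
|I_i|-\tfrac12\le x(I_i)\le r_M(I_i\cup A_{i-1})-r_M(A_{i-1}).
\]
The right-hand side is an integer, so $I_i$ is independent in the contraction $M/A_{i-1}$. This holds for every $i$, so $I$ is independent in $M$. Hence $\LP-\Par$ is at most half the number of cycles.

\smallskip

Step 4. We bound the number of cycles for all $x$ at once. By Step 1, the partial pairing $\sigma_x$ is determined by $M$ and $x\in\{0,\frac12,1\}^n$, without reference to $\pi$ or $w$. So it belongs to a deterministic family of size at most $3^n$. Extend each member of this family to a pairing $\sigma$ of $[n]$.

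For fixed $\sigma$, let $\kappa$ be the number of cycles of $\sigma\cup\pi$. Reveal the pairs of $\pi$ one by one. When $2i$ elements remain unpaired, the next pair closes a cycle with conditional probability $1/(2i-1)$. Hence
\[
\E\,n^{\kappa/2}=\prod_{i=1}^{n/2}\Big(1+\frac{\sqrt n-1}{2i-1}\Big)\le e^{\sqrt n(1+\log n)} .
\]
By Markov's inequality, $\P(\kappa\ge4n/\log n)\le e^{-2n+\sqrt n(1+\log n)}$. A union bound over the family completes the proof, since $2-\log3>\frac12$.\qed

\subsection{Proof of Proposition~\ref{p:alg}}

By induction, $\lambda^t_{\pi(a)}=-\lambda^t_a$. So every feasible $x$ in \eqref{eq:LP} satisfies $\frac12w\cdot x=p^t\cdot x\le p^t\cdot x^t$, which gives $\LP\le\Lambda$.

Set $d^t=x^t-y^t$, and let $\bar x$ and $\bar d$ denote averages over $t$. We have $\lambda^t\cdot d^t=2\lambda^t\cdot x^t$ and $\lambda^{T+1}=-\eta T\bar d$. Summing the identities $|\lambda^{t+1}|^2=|\lambda^t|^2-2\eta\,\lambda^t\cdot d^t+\eta^2|d^t|^2$ yields
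\[
\frac1T\sum_{t=1}^T\lambda^t\cdot x^t\le\frac{\eta n}4-\frac{\eta T}4\sum_a\bar d_a^{\,2}.
\]
The vector with entries $\bar x_a\wedge\bar x_{\pi(a)}$ is feasible, so $\frac12w\cdot\bar x\le\LP+\frac14\sum_a|\bar d_a|$. Adding the two bounds and using $|s|-\eta Ts^2\le1/(4\eta T)$, we obtain
\[
\Lambda\le\LP+\frac{\eta n}4+\frac n{16\eta T}\le\LP+\frac n{\sqrt T}.\eqno\qed
\]

\section{Convergence for matroid parity}\label{s:par}

We show that any behaviour of \eqref{eq:alg} having probability $p$ for a random pairing has probability at least $p^2/n$ for the intersection problem with $N=M$. The exponential concentration in Theorem~\ref{th:int} then excludes all values of $\LP$ but the right one.

\begin{proof}[Proof of Theorem~\ref{th:par}]
Let $T=\lfloor\frac14\log_2n\rfloor$, and let $\Int$ refer to $N=M$. Round all weights down to multiples of $1/T$. This changes $\Par$ and $\Int$ by at most $n/T$. By Theorem~\ref{th:int} for the original weights and Proposition~\ref{p:round}, it suffices to prove for the rounded weights that
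\begin{equation}\label{eq:goal}
\P\Big(|2\,\LP-\E\,\Int|>\frac{4n}{\sqrt T}+n^{9/10}\Big)\le Ce^{-\sqrt n}.
\end{equation}
From now on $\rho$ is the law of a rounded weight.

\smallskip

Step 1. We encode the runs of \eqref{eq:alg}. Fix a deterministic rule that selects a maximum weight independent set of $M$ for each $p\in\R^n$. The \emph{type} of an element $a$ in a run is
\[
\tau(a)=\big(w_a;\ x_a^1,\dots,x_a^T;\ y_a^1,\dots,y_a^T\big).
\]
There are at most $(T+1)4^T\le\sqrt n\log_2n$ types. For a type $j$, let $w(j)$ be its weight, and let $j^*$ be the type obtained by exchanging its $x$ and $y$ parts.

By \eqref{eq:alg}, the type of $a$ determines $p_a^1,\dots,p_a^T$. Call a map $\tau$ from $[n]$ to the types \emph{valid} if, for each $t$, the vector $x^t$ read from $\tau$ is the one that the rule selects for the vector $p^t$ computed from $\tau$. Validity does not involve any pairing. Induction on $t$ shows that the run on $(\pi,w)$ produces $\tau$ if and only if
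\begin{equation}\label{eq:compat}
\tau\text{ is valid},\qquad\text{and}\qquad\tau(\pi(a))=\tau(a)^*,\quad w_a=w(\tau(a))\quad\text{for all }a.
\end{equation}

Let $c=(c_j)$ record the number of elements of each type. The output of the run is a function $\Lambda(c)$ of $c$ alone. If $c$ can occur, then $c_j=c_{j^*}$, and $c_j$ is even when $j=j^*$. Let $\mathcal N(c)$ be the number of valid maps with counts $c$. By \eqref{eq:compat}, the probability that the run on a random pairing has counts $c$ is
\[
p_1(c)=\frac{\mathcal N(c)}{(n-1)!!}\prod_{j\ne j^*}(c_j!)^{1/2}\prod_{j=j^*}(c_j-1)!!\ \prod_j\rho(\{w(j)\})^{c_j/2}.
\]

\smallskip

Step 2. We make the same count for the intersection problem. View its random bijection as a pairing of the $2n$ elements of $M\oplus M$ that joins the two copies. By \eqref{eq:split}, the relaxation \eqref{eq:LP} of this instance has value $\Int$. Run \eqref{eq:alg} on it, applying the fixed rule to each copy separately.

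As in Step 1, this run produces the maps $\tau$ and $\tau'$ on the two copies if and only if both are valid, the bijection sends each element of type $j$ to one of type $j^*$, and the weights agree with the types. So the probability that both copies have counts $c$ is
\[
p_2(c)=\frac{\mathcal N(c)^2}{n!}\prod_jc_j!\ \prod_j\rho(\{w(j)\})^{c_j}.
\]
We have $((i-1)!!)^2\le i!$ for even $i$, and $n!\le n\,((n-1)!!)^2$. Hence
\begin{equation}\label{eq:square}
p_1(c)^2\le n\,p_2(c).
\end{equation}

\smallskip

Step 3. Call $c$ atypical if $|2\Lambda(c)-\E\,\Int|>2n/\sqrt T+n^{9/10}$. When both copies in Step 2 have counts $c$, the output is $2\Lambda(c)$, which is within $2n/\sqrt T$ of $\Int$ by Proposition~\ref{p:alg}. For atypical $c$, Theorem~\ref{th:int} therefore gives $p_2(c)\le2e^{-n^{4/5}/C}$. There are at most $(n+1)^{\sqrt n\log_2n}$ count vectors, so \eqref{eq:square} yields
\[
\sum_{c\text{ atypical}}p_1(c)\le(n+1)^{\sqrt n\log_2n}\sqrt{2n}\,e^{-n^{4/5}/(2C)}\le Ce^{-\sqrt n}.
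\]
For the random pairing, Proposition~\ref{p:alg} gives $|\LP-\Lambda(c)|\le n/\sqrt T$. This proves \eqref{eq:goal}.
\end{proof}

\appendix

\section{Computations in the special cases}\label{s:app}

\begin{proof}[Proof of Corollary~\ref{c:area}]
If $f$ or $g$ vanishes identically, both sides are zero. Otherwise $f'$ and $g'$ are positive on $[0,1)$, being nonzero, nonnegative and nonincreasing polynomials. For uniform weights, $Ku(s)=\int_0^{1-s}u$.

By Helly's selection theorem, \eqref{eq:P} has a minimizer $(u,v)$, and by \eqref{eq:fenchel} we may take $u=f'(Kv)$. Then $u>0$ on $(0,1]$, so $0<Ku<1$ on $(0,1)$. Minimality in $v$ now forces $v=g'(Ku)$ almost everywhere. The functions $x(s)=Kv(s)$ and $y(s)=Ku(1-s)$ thus satisfy
\[
x'=-g'(y),\qquad y'=f'(x),\qquad x(1)=y(0)=0 .
\]
Hence $f(x)+g(y)$ is a constant $c_0\le f(1)\wedge g(1)$, and $(x,y)$ traces the whole level curve from one axis to the other. In particular $\la u,Kv\ra=\int xy'=\mathcal A(c_0)$. By the equality case of \eqref{eq:fenchel},
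\[
\cP(f,g,\rho)=\int f(x)+\int g(y)-\la u,Kv\ra=c_0-\mathcal A(c_0).
\]
For $c\le f(1)\wedge g(1)$, a change of variables gives $\mathcal A(c)=\int_0^c\mathcal B$, where
\[
\mathcal B(c)=\int_0^c(f^{-1})'(c-z)\,(g^{-1})'(z)\d z .
\]
The function $\mathcal B$ is nondecreasing because $f^{-1}$ is convex and increasing. The substitution $z=g(y(s))$ gives $\mathcal B(c_0)=1$. So $c_0$ maximizes $c-\mathcal A(c)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:KS}]
The span of any set $A$ has at most $d\,r_M(A)$ elements. Hence $f'\ge1-d\,f$, which gives the familiar bound $f(x)\ge f_0(x):=(1-e^{-dx})/d$. Likewise $g\ge f_0$. By \eqref{eq:bern},
\[
\cP(f,g,\rho)\ge\min_{u,v\in[0,1]}\big\{f_0^*(u)+f_0^*(v)+uv/d\big\}.
\]
The relation \eqref{eq:fenchel} also holds for $f_0$. So there is a minimizer with $u=f_0'(v/d)=e^{-v}$, and since $0<u/d<1$, it satisfies $v=e^{-u}$. The map $v\mapsto e^{-e^{-v}}$ is a contraction, so $u=v=\gamma$. Finally $f_0^*(\gamma)=(1-\gamma-\gamma^2)/d$, which gives the stated value.
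\end{proof}

\end{document}
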